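\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\sm}{\smallsetminus}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Sharp bounds for isolating highly connected induced subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every graph of minimum degree greater than $k^2+k-1$ has a $(k+1)$-connected induced subgraph $H$ on more than $k^2+k$ vertices, at most $k^2+k-1$ of which have a neighbor outside $H$. This improves the bound $2k^2-1$ of Penev, Thomass\'e, and Trotignon, and each of the two occurrences of $k^2+k-1$ is optimal for every $k$. We also show that minimum degree $3k-1$ already forces a $(k+1)$-connected induced subgraph with fewer than $2k^2$ such vertices, and we find the optimal number for each of the minimum degrees $4k,5k,6k,\dots$

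Penev, Thomass\'e, and Trotignon asked how large a cutset is needed to cut off a basic graph from a graph built by gluing along at most $k$ vertices. We show that the answer is $\frac12k\log_2k+\Theta(k\log\log k)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

We consider only finite simple graphs with at least one vertex. A \emph{cutset} is a set of vertices, possibly empty, whose deletion leaves a disconnected graph. A graph is \emph{$(k+1)$-connected} if it has at least $k+2$ vertices and no cutset of size at most $k$. The \emph{frontier} $\partial(H)$ of an induced subgraph $H$ of a graph $G$ consists of the vertices of $H$ with a neighbor in $V(G)\sm V(H)$. Our aim is to find the optimal form of the following result.

\begin{theorem}[Penev, Thomass\'e, and Trotignon~\cite{PTT}]\label{th:PTT}
For every positive integer $k$, every graph of minimum degree greater than $2k^2-1$ has a $(k+1)$-connected induced subgraph $H$ with $\partial(H)\subsetneq V(H)$ and $|\partial(H)|\le 2k^2-1$.
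\end{theorem}

An earlier theorem of Thomassen (see~\cite{KLRW}) states that minimum degree greater than $4k^2$ forces a $k$-connected subgraph with more than $4k^2$ vertices and a frontier of size at most $2k^2$. It was shown in~\cite{PTT} that the best bound in Theorem~\ref{th:PTT} is at least $k^2+k-1$, with equality for $k\le2$; the cases $k\ge3$ were left open. If nothing is required of the frontier, then linear degree is enough. Mader~\cite{Mader} proved that average degree at least $4k$ forces a $(k+1)$-connected subgraph, and Krone~\cite{Krone} proved that minimum degree at least $3k-1$ forces one on more than $2k$ vertices.

We show that $k^2+k-1$ is the correct bound for all $k$ (Theorem~\ref{th:main}), and that no assumption on the minimum degree guarantees a smaller frontier (Theorem~\ref{th:sharp}). The same argument bounds the frontier under Krone's linear hypothesis (Theorem~\ref{th:linear}).

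Three functions $\psi_c$, $\psi$, and $\varphi$ were introduced in~\cite{PTT} to record the best bounds in Theorem~\ref{th:PTT} and in two of its variants. We determine the first two exactly (Theorem~\ref{th:psi}). The order of the third was known to lie between $k\log k$ and $k^2$. We find its leading term and the order of its second term (Theorem~\ref{th:phi}).

Section~\ref{sec:main} contains the statements, and Sections~\ref{sec:upper}--\ref{sec:phi} contain the proofs.

\section{Main results}\label{sec:main}

We write $\delta(G)$ for the minimum degree of $G$. For $A\subseteq V(G)$, we write $N(A)$ for the set of vertices outside $A$ with a neighbor in $A$, and we set $N[A]=A\cup N(A)$. A \emph{cut-partition} of $G$ is a partition $(A,B,C)$ of $V(G)$ in which $A$ and $B$ are non-empty and no edge joins $A$ to $B$; the set $C$ is allowed to be empty. Here is our main theorem.

\begin{theorem}\label{th:main}
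Let $k$ be a positive integer. Every graph $G$ with $\delta(G)>k^2+k-1$ has a $(k+1)$-connected induced subgraph $H$ with $|V(H)|>k^2+k$ and $|\partial(H)|\le k^2+k-1$. In particular, $\partial(H)\subsetneq V(H)$.
\end{theorem}

The proof shows that the bound even holds on average: if $H_1,\dots,H_t$ are the maximal $(k+1)$-connected induced subgraphs of $G$ with more than $k^2+k$ vertices, then $t\ge1$ and $\sum_{i=1}^t|\partial(H_i)|\le(t-1)(k^2+k)$.

The hypothesis on $\delta(G)$ cannot be weakened, even if we only ask that $\partial(H)\subsetneq V(H)$. For $k=1$, this is shown by $K_2$. For $k\ge2$, a graph constructed in~\cite[Section~4]{PTT} has minimum degree $k^2+k-1$, has no vertex whose neighborhood is a clique, and has only complete graphs as $(k+1)$-connected induced subgraphs. Each such subgraph $H$ therefore satisfies $\partial(H)=V(H)$.

\subsection*{Linear minimum degree}

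Below the threshold of Theorem~\ref{th:main}, we must give up the condition $\partial(H)\subsetneq V(H)$. The size of the frontier can still be controlled.

\begin{theorem}\label{th:linear}
Let $k$ and $d$ be positive integers, and let $G$ be a graph with $\delta(G)\ge d$.
\begin{itemize}
\item[(1)] If $d\ge3k-1$, then $G$ has a $(k+1)$-connected induced subgraph $H$ with $|V(H)|>2k$ and $|\partial(H)|\le2k^2-1$.
\item[(2)] If $4k-2\le d\le k^2+k$, then $G$ has a $(k+1)$-connected induced subgraph $H$ with $|V(H)|>2k$ and $|\partial(H)|\le\bigl\lceil\frac{k^2d}{d-k}\bigr\rceil-1$.
\end{itemize}
\end{theorem}

The next theorem gives lower bounds on the size of the frontier.

\begin{theorem}\label{th:sharp}
Let $k$ and $d$ be positive integers, and suppose that either
\begin{itemize}
\item[(1)] $F=k^2+k-1$; or
\item[(2)] $d=jk$ for an integer $j\ge2$, and $F=\bigl\lceil\frac{k^2d}{d-k}\bigr\rceil-1$.
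\end{itemize}
Then there is a graph $G$ with $\delta(G)\ge d$ in which every $(k+1)$-connected induced subgraph $H$ satisfies $|\partial(H)|\ge F$.
\end{theorem}

For $d\ge3k-1$, let $f(k,d)$ be the least integer such that every graph of minimum degree at least $d$ has a $(k+1)$-connected induced subgraph whose frontier has size at most $f(k,d)$. The three theorems above give
\[
f(k,d)=\begin{cases}
k^2+k-1&\text{if }d\ge k^2+k,\\[1mm]
\bigl\lceil\frac{k^2d}{d-k}\bigr\rceil-1&\text{if }4k\le d\le k^2+k\text{ and }k\text{ divides }d.
\end{cases}
\]

\subsection*{Extreme decomposition}

We recall some definitions from~\cite{PTT}. A graph $G$ is obtained by \emph{gluing $G_1$ and $G_2$ along} a set $S$ if $G_1$ and $G_2$ are induced subgraphs of $G$ with $G=G_1\cup G_2$ and $V(G_1)\cap V(G_2)=S$. Let $\cG$ be a \emph{hereditary} class, meaning one closed under isomorphism and induced subgraphs. We write $\cG^k$ for the class of graphs that can be built from members of $\cG$ (the \emph{basic} graphs) by repeated gluing along sets of size at most $k$. We will use the following elementary facts.

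\begin{lemma}[\cite{PTT}]\label{l:closure}
Let $k$ be a positive integer and $\cG$ a hereditary class.
\begin{itemize}
\item[(1)] The class $\cG^k$ is hereditary, and each of its members that has no cutset of size at most $k$ lies in $\cG$.
\item[(2)] If $\cG$ contains all complete graphs, then $\cG^k$ is closed under adding a vertex of degree at most $k$.
\end{itemize}
\end{lemma}

The three functions mentioned in the Introduction are defined as follows.
\begin{itemize}
\item $\psi_c(k)$ is the least $r$ such that every graph $G$ with $\delta(G)>r$ that is not $(k+1)$-connected has a cut-partition $(A,B,C)$ in which $|C|\le r$ and $G[A\cup C]$ is $(k+1)$-connected.
\item $\psi(k)$ is the least $r$ such that, for every hereditary class $\cG$, every $G\in\cG^k\sm\cG$ with $\delta(G)>r$ has a cut-partition $(A,B,C)$ in which $|C|\le r$ and $G[A\cup C]\in\cG$.
\item $\varphi(k)$ is the least $r$ such that, for every hereditary class $\cG$, every $G\in\cG^k\sm\cG$ has a cut-partition $(A,B,C)$ in which $|C|\le r$ and $G[A]\in\cG$.
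\end{itemize}

\subsection*{Bounds}

Penev, Thomass\'e, and Trotignon~\cite{PTT} proved that
\begin{equation}\label{e:old}
k^2+k-1\le\psi(k)\le\psi_c(k)\le2k^2-1
\quad\text{and}\quad
\tfrac14k\log_2k<\varphi(k)\le\psi(k).
\end{equation}
They asked for the values of these functions, whether $\psi=\psi_c$, and what the order of $\varphi$ is. They also conjectured that $\varphi(k)<\psi(k)$ for all large $k$. The next two theorems answer the questions on $\psi$ and $\psi_c$, give the order of $\varphi$, and confirm the conjecture.

\begin{theorem}\label{th:psi}
For every positive integer $k$, we have $\psi(k)=\psi_c(k)=k^2+k-1$.
\end{theorem}

\begin{proof}
Suppose that $\delta(G)>k^2+k-1$ and that $G$ is not $(k+1)$-connected. Let $H$ be given by Theorem~\ref{th:main}. Then $H\ne G$, and so $(V(H)\sm\partial(H),V(G)\sm V(H),\partial(H))$ is a cut-partition of $G$. Hence $\psi_c(k)\le k^2+k-1$, and the rest follows from~\eqref{e:old}.
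\end{proof}

\begin{theorem}\label{th:phi}
For every integer $k\ge256$,
\[
\tfrac14k\log_2\log_2k-3k\ \le\ \varphi(k)-\tfrac12k\log_2k\ \le\ 16k\log_2\log_2k.
\]
\end{theorem}

\subsection*{Open questions}

We have not determined $f(k,d)$ in general when $d<k^2+k$ and $d$ is either smaller than $4k$ or not divisible by $k$. For instance, for $k\ge3$ our results give only $\lceil3k^2/2\rceil-1\le f(k,3k)\le2k^2-1$. The exact values of $\varphi$ also remain unknown. We made no attempt to optimize the constants $\frac14$ and $16$ in Theorem~\ref{th:phi}, and we do not know whether the second term of $\varphi(k)$ is asymptotic to a constant multiple of $k\log\log k$.

\section{Proof of Theorems~\ref{th:main} and~\ref{th:linear}}\label{sec:upper}

Both theorems follow from one counting lemma, which builds on two earlier arguments. Its three-case induction, with a penalty on vertices of low degree, is the one that Krone~\cite{Krone} applies to graphs with no large $(k+1)$-connected subgraph. The idea of counting highly connected subgraphs together with vertices of low degree appears in the proof that $\psi_c(2)\le5$ in~\cite{PTT}. The new ingredients are a way of accounting for frontiers that works for all $k$, and penalty functions that give sharp bounds.

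Fix a positive integer $k$. Let $m\ge k+1$ be an integer and $\tau\ge2$ a real number. A non-increasing function $p:\{0,1,2,\dots\}\to[0,\tau-1]$ is \emph{$(m,\tau)$-admissible} if the following hold:
\begin{itemize}
\item[(a)] $p(x)+p(y)\le p(x+y)+\tau$ for all $x,y\ge0$;
\item[(b)] for all $a\in\{1,\dots,m-k\}$ and all $x\ge0$,
\[a\,p(k+a-1)\ge k\max\{1,\ p(x)-p(x+a)\};\]
\item[(c)] for all $a,b\in\{1,\dots,m-k\}$ with $a+b>m-k$,
\[a\,p(k+a-1)+b\,p(k+b-1)+k\,p(k+a+b-1)\ge k\tau.\]
\end{itemize}

Given $m$, a \emph{piece} of a graph $G$ is a maximal $(k+1)$-connected induced subgraph of $G$ that has more than $m$ vertices. A vertex is \emph{free} if it belongs to no piece. The \emph{inner} vertices of a piece $H$ are those of $V(H)\sm\partial(H)$.

\begin{lemma}\label{l:count}
Let $p$ be $(m,\tau)$-admissible. Then every graph $G$ on more than $m$ vertices satisfies
\begin{equation}\label{e:count}
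\sum_{H\text{ piece}}\bigl(k\tau-|\partial(H)|\bigr)+\sum_{v\text{ free}}p(\deg_G(v))\ \ge\ k\tau.
\end{equation}
In particular, if $p(\delta(G))=0$, then $G$ has a piece $H$ with $|\partial(H)|<k\tau$.
\end{lemma}

\begin{proof}
The last assertion is immediate from~\eqref{e:count}. Let $P(G)$ be the left-hand side of~\eqref{e:count}; we begin by rewriting it.

Two distinct pieces share at most $k$ vertices, since otherwise their union would be $(k+1)$-connected. An inner vertex of a piece has at least $k+1$ neighbors, all of them in that piece. Consequently, no vertex is an inner vertex of two pieces. Set
\[
c_G(v)=\begin{cases}
p(\deg_G(v))&\text{if $v$ is free,}\\
1&\text{if $v$ is an inner vertex of a piece,}\\
0&\text{otherwise.}
\end{cases}
\]
Then $0\le c_G(v)\le\tau-1$ for all $v$, and
\[
P(G)=\sum_{H\text{ piece}}\bigl(k\tau-|V(H)|\bigr)+\sum_{v\in V(G)}c_G(v).
\]

We prove that $P(G)\ge k\tau$ by induction on $|V(G)|$. If $G$ is $(k+1)$-connected, then $G$ is its own unique piece, and $P(G)=k\tau$. Otherwise, since $|V(G)|\ge k+2$, there is a cut-partition $(A_1,A_2,S)$ of $G$ with $|S|\le k$. By moving vertices into $S$ while keeping $A_1$ and $A_2$ non-empty, we may assume that $|S|=k$. Set $G_i=G[A_i\cup S]$, $a=|A_1|$, and $b=|A_2|$. We may assume that $a\le b$.

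A $(k+1)$-connected induced subgraph of $G$ cannot meet both $A_1$ and $A_2$, and it is too large to lie inside $S$. It is therefore contained in exactly one of $G_1$ and $G_2$. It follows that the set of pieces of $G$ is the disjoint union of the sets of pieces of $G_1$ and of $G_2$. A vertex $v\in A_i$ has the same neighbors and lies in the same pieces in $G$ as in $G_i$, and so $c_G(v)=c_{G_i}(v)$.

\medskip\noindent\textbf{Case 1: $a>m-k$.} The induction hypothesis applies to both $G_1$ and $G_2$, and we have
\[
P(G)=P(G_1)+P(G_2)-\sum_{v\in S}\bigl(c_{G_1}(v)+c_{G_2}(v)-c_G(v)\bigr).
\]
We claim that each term of the last sum is at most $\tau$. If $v$ is free in both $G_1$ and $G_2$, then it is free in $G$, and $\deg_G(v)\le\deg_{G_1}(v)+\deg_{G_2}(v)$; the claim then follows from (a) and the monotonicity of $p$. Otherwise, one of $c_{G_1}(v)$ and $c_{G_2}(v)$ is at most $1$, and the other is at most $\tau-1$. Thus $P(G)\ge2k\tau-k\tau=k\tau$.

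\medskip\noindent\textbf{Case 2: $a\le m-k<b$.} Here $G_1$ has no pieces. The vertices of $A_1$ are free and have degree at most $k+a-1$, and so
\[
P(G)\ge P(G_2)+a\,p(k+a-1)-\sum_{v\in S}\bigl(c_{G_2}(v)-c_G(v)\bigr).
\]
If $v\in S$ belongs to a piece of $G_2$, then its term in the last sum is at most $1$. Otherwise, $v$ is free in both $G_2$ and $G$, and its term is at most $p(x)-p(x+a)$, where $x=\deg_{G_2}(v)$. By (b), each of the $k$ terms is at most $a\,p(k+a-1)/k$. Thus $P(G)\ge P(G_2)$, and $P(G_2)\ge k\tau$ by induction.

\medskip\noindent\textbf{Case 3: $b\le m-k$.} Now all vertices of $G$ are free. The vertices of $A_1$, $A_2$, and $S$ have degree at most $k+a-1$, $k+b-1$, and $k+a+b-1$, respectively. Since $a+b+k>m$, condition (c) gives $P(G)\ge k\tau$.
\end{proof}

It remains to choose the function $p$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Set $m=k^2+k$ and $\tau=k+1$, so that $k\tau=m$. Define
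\[
p(x)=\begin{cases}
k&\text{if }0\le x\le k,\\
(m-x)/k&\text{if }k<x\le k^2,\\
1&\text{if }k^2<x<m,\\
0&\text{if }x\ge m.
\end{cases}
\]
Since $\delta(G)\ge m$, we have $|V(G)|>m$ and $p(\delta(G))=0$. By Lemma~\ref{l:count}, it suffices to check that $p$ is $(m,\tau)$-admissible. Clearly, $p$ is non-increasing with values in $[0,\tau-1]$. Moreover,
\begin{equation}\label{e:p}
p(x)\ge\frac{m-x}{k}\ \text{ if }x\ge k,
\qquad\text{and}\qquad
p(x)\le\frac{m-x}{k}\ \text{ if }p(x)>1.
\end{equation}

We first check (a). If $p(x)\le1$ or $p(y)\le1$, then $p(x)+p(y)\le\tau$. If $x+y\le k$, then $p(x)+p(y)-p(x+y)=k$. In all other cases, \eqref{e:p} gives $p(x)+p(y)-p(x+y)\le m/k=\tau$.

For (b), let $1\le a\le k^2$. Then $k\le k+a-1<m$, and so
\begin{equation}\label{e:a}
a\,p(k+a-1)\ \ge\ \max\Bigl\{a,\ \frac{a(k^2+1-a)}{k}\Bigr\}\ \ge\ \max\{a,k\}.
\end{equation}
It is thus enough to show that $p(x)-p(x+a)\le\max\{1,a/k\}$. Since $p$ is non-increasing and constant on $\{0,\dots,k\}$, we may assume that $x\ge k$. If $p(x)\le1$, then the difference is at most $1$. Otherwise, it is at most $a/k$ by~\eqref{e:p}.

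For (c), let $1\le a\le b\le k^2$ and $a+b\ge k^2+1$. By~\eqref{e:a}, the first two terms in (c) are at least $a$ and $b$, respectively. If $a\ge k^2-k+1$, then
\[a+b\ge2(k^2-k+1)=m+(k-1)(k-2)\ge m,\]
as required. If $a\le k^2-k$, then \eqref{e:a} gives
\[
a\,p(k+a-1)\ \ge\ a+\frac{a(k^2-k+1-a)}{k}\ \ge\ a+k-1,
\]
and so the left-hand side of (c) is at least $a+b+k-1\ge m$.
\end{proof}

The averaged bound stated after Theorem~\ref{th:main} is inequality~\eqref{e:count} for this function $p$.

\begin{proof}[Proof of Theorem~\ref{th:linear}]
In both parts we set $m=2k$, and we note that $|V(G)|>m$.

For (1), we take $\tau=2k$ and Krone's penalty function
\[p(x)=\min\{k,\max\{0,3k-1-x\}\}.\]
Condition (a) holds because $0\le p\le k$. For $1\le a\le k$, we have $p(k+a-1)=k$ and $p(x)-p(x+a)\le a$, which gives (b). The left-hand side of (c) equals $ak+bk+k(2k-a-b)=k\tau$. Since $p(\delta(G))=0$, Lemma~\ref{l:count} yields a piece $H$ with $|\partial(H)|<2k^2$.

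For (2), we take $\lambda=k/(d-k)$, $\tau=\lambda d$, and
\[p(x)=\min\{k,\max\{0,\lambda(d-x)\}\}.\]
Since $d\le k^2+k$, we have $\tau=k+k^2/(d-k)\ge k+1$, and so $p$ takes values in $[0,\tau-1]$. Note that $p(x)\ge\lambda(d-x)$ if $x\ge k$, and that $p(x)\le\lambda(d-x)$ if $p(x)>0$. Condition (a) is clear if $p(x)=0$, $p(y)=0$, or $x+y\le k$, and otherwise it follows from these two inequalities.

Let $1\le a\le k$. We have $p(x)-p(x+a)\le\lambda a$ for all $x$. Since $d\ge4k-2$,
\[
a\,p(k+a-1)\ \ge\ \lambda a(d-k-a+1)\ \ge\ \lambda a(2k-1)\ \ge\ k\lambda a.
\]
Also, $\lambda a(d-k-a+1)=k+\lambda(a-1)(d-k-a)\ge k$. This proves (b). Finally, the left-hand side of (c) is at least
\[
\lambda(a+b)(2k-1)+\lambda k(d-k-a-b+1)=k\tau+\lambda(k-1)(a+b-k)\ \ge\ k\tau.
\]
Since $p(\delta(G))=0$, Lemma~\ref{l:count} yields a piece $H$ with $|\partial(H)|<k^2d/(d-k)$.
\end{proof}

\section{Proof of Theorem~\ref{th:sharp}}\label{sec:sharp}

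Like the constructions in~\cite{PTT} and~\cite{Krone}, ours repeatedly combines copies of the graph built so far. Let $k$, $d$, and $F$ be as in Theorem~\ref{th:sharp}, and note that $F\ge k^2$ in both cases.

There are graphs whose girth and minimum degree are both arbitrarily large~\cite{ES}. By Theorem~\ref{th:linear}, we may therefore fix a $\max\{d,F,2\}$-connected graph $Q$ of girth greater than $2F$. A shortest cycle of $Q$ is induced, and so it contains a stable set of size $F$. We fix such a set, and we call its members \emph{terminals}.

An \emph{assembly} is a graph $G$ with $\delta(G)\ge d$, together with a non-empty family of pairwise disjoint induced copies of $Q$ in $G$, such that every $(k+1)$-connected induced subgraph of $G$ is contained in one of these copies. A terminal of one of the copies is \emph{open} if it has no neighbor outside that copy. Note that the open terminals of an assembly form a stable set.

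\begin{lemma}\label{l:assembly}
There is an assembly with no open terminals.
\end{lemma}

\begin{proof}
The graph $Q$ is an assembly with $F$ open terminals. So it suffices to turn an assembly $G$ with $r$ open terminals, where $1\le r\le F$, into an assembly with fewer.

Suppose first that $F=k^2+k-1$. Take disjoint copies $G'$ and $G''$ of $G$. Let $X$ be a set of $\min\{r,k^2\}$ open terminals of $G'$, and let $Y$ be a set of $\min\{r,k\}$ open terminals of $G''$. Since $|Y|\le|X|\le k|Y|$, we can add edges between $X$ and $Y$ so that each vertex of $X$ receives exactly one, and each vertex of $Y$ receives at least one and at most $k$.

Let $H$ be a $(k+1)$-connected induced subgraph of the resulting graph. Since $|Y|\le k$, either $V(H)\subseteq V(G'')$ or $V(H)\subseteq V(G')\cup Y$. In the latter case $H$ avoids $Y$, because $Y$ is stable and so its vertices have at most $k$ neighbors in $V(G')\cup Y$. Thus we have built an assembly. Its number of open terminals is
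\[\max\{r-k^2,0\}+\max\{r-k,0\},\]
which is less than $r$ because $1\le r<k^2+k$.

Suppose now that $d=jk$ and $F=\lceil jk^2/(j-1)\rceil-1$. Take $j$ disjoint copies of $G$ and a stable set $Y$ of $k$ new vertices. In each copy of $G$, choose $k^2$ vertices, among them $\min\{r,k^2\}$ open terminals. Join each chosen vertex to one vertex of $Y$, so that each vertex of $Y$ has exactly $k$ neighbors in each copy. The vertices of $Y$ then have degree $d$. As before, a $(k+1)$-connected induced subgraph lies in the union of $Y$ and one copy of $G$, and hence avoids $Y$. So we have an assembly with $j\max\{r-k^2,0\}$ open terminals. This number is less than $r$ because $1\le r<jk^2/(j-1)$.
\end{proof}

Let $G$ be given by Lemma~\ref{l:assembly}, let $H$ be a $(k+1)$-connected induced subgraph of $G$, and let $Q'$ be the copy of $Q$ that contains $H$. If $H=Q'$, then $\partial(H)$ contains the $F$ terminals of $Q'$. If $\partial(H)=V(H)$, then $|\partial(H)|>2F$, since $H$ contains a cycle of $Q'$. In the remaining case, $\partial(H)$ is a cutset of the $F$-connected graph $Q'$. Thus $|\partial(H)|\ge F$ in every case, and Theorem~\ref{th:sharp} is proved.

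\section{Proof of Theorem~\ref{th:phi}}\label{sec:phi}

Throughout this section, $k\ge256$ is an integer, $L=\log_2k$, and $\ell=\log_2L$. Thus $L\ge8$ and $\ell\ge3$.

\subsection*{Proof of the upper bound}

As in the proof of Theorem~\ref{th:PTT} in~\cite{PTT}, we repeatedly pass to one side of a small cutset, and we distinguish weak neighbors from strong ones. The quantity that we keep bounded is different. Set
\[
\varepsilon=1/L,\qquad\beta=4^{(1-4\varepsilon)/k},\qquad W=1024k^2L,\qquad
q(x)=\min\bigl\{1,(2/3)^{(x-k)/(2k)}\bigr\},
\]
and note that $2\le\beta^k\le4$.

Let $A$ be a non-empty set of vertices of a graph $G$, and let $\deg_A(v)$ denote the number of neighbors of a vertex $v$ in $A$. A vertex $v\in N(A)$ is a \emph{strong} neighbor of $A$ if $\deg_A(v)>k$, and a \emph{weak} neighbor otherwise. Let $C(A)$ be the set of strong neighbors, let $s=|C(A)|$, and let $u_1,\dots,u_n$ be the weak neighbors, listed in non-increasing order of $\deg_A$. Define
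\begin{align*}
M(A)&=ks+\sum_{j=1}^n\deg_A(u_j)\,\beta^j,\\
R(A)&=\sum_{v\in C(A)}q(\deg_A(v))+\varepsilon k\,(3/2)^{s/k},\\
\Phi(A)&=\beta^{R(A)}M(A).
\end{align*}
Since $\beta>1$, no other listing of the weak neighbors gives a smaller value of $M(A)$.

The motivation is as follows. On average, passing to one side of a cutset halves the number of edges from each weak neighbor, and it creates about $k/2$ new weak neighbors, which push the old ones down the list. These two effects balance because $\beta^{k/2}$ is just below $2$. The first term of $R(A)$ anticipates strong neighbors that may become weak, and the second keeps the number of strong neighbors small.

\begin{lemma}\label{l:small}
If $\Phi(A)\le W$, then $|N(A)|\le\frac12kL+11k\ell$.
\end{lemma}

\begin{proof}
We show that $s\le5k\ell$ and $n\le\frac12kL+6k\ell$.

For the first bound, we may assume that $s\ge k$. Then $2^{R(A)/k}k^2\le\Phi(A)\le W$, and so $R(A)/k\le10+\ell\le2L$. Hence $2^{s/(2k)}\le(3/2)^{s/k}\le2L^2$, which gives $s\le2k(1+2\ell)\le5k\ell$.

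For the second bound, we may assume that $n\ge k$. The last $k$ terms of $M(A)$ show that $k\beta^{n-k}\le M(A)\le W$, that is,
\[2(1-4\varepsilon)(n-k)\le k(L+\ell+10).\]
Since $1/(1-4\varepsilon)\le1+8\varepsilon\le2$, we obtain
\[n\le k+\tfrac12k(L+8+2\ell+20)=\tfrac12kL+k\ell+15k\le\tfrac12kL+6k\ell.\qedhere\]
\end{proof}

\begin{lemma}\label{l:step}
Suppose that $\delta(G)\ge\frac12kL+16k\ell$ and $\Phi(A)\le W$. Let $(X_1,X_2,S)$ be a cut-partition of $G[A\cup C(A)]$ with $|S|\le k$, and set $A_i=A\cap X_i$. Then $A_1$ and $A_2$ are both non-empty, and $\min\{\Phi(A_1),\Phi(A_2)\}\le W$.
\end{lemma}

\begin{proof}
Write $C$, $M$, and $R$ for $C(A)$, $M(A)$, and $R(A)$. A vertex of $X_i$ either belongs to $A_i$ or is a strong neighbor of $A$. In the latter case, it has a neighbor in $A\sm S$, which must lie in $A_i$. Thus $A_i\ne\emptyset$.

Set $T_i=S\cup(C\cap X_i)$ and $c_i=|C\cap X_i|$. Then $N(A_i)\subseteq T_i\cup\{u_1,\dots,u_n\}$ and $C(A_i)\subseteq T_i$. Let $s_i=|C(A_i)|$, and let $b_i$ be the number of weak neighbors of $A_i$ in $T_i$. We have $s_i+b_i\le c_i+k$ and $c_1+c_2\le s$.

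List the weak neighbors of $A_i$ by putting those in $T_i$ first, followed by the others in their old order. This shows that $M(A_i)\le\beta^{b_i}M_i$, where
\[M_i=k(s_i+b_i)+\sum_{j=1}^n\deg_{A_i}(u_j)\,\beta^j.\]
Setting $R_i=R(A_i)+b_i$, we therefore have
\begin{equation}\label{e:M}
\Phi(A_i)\le\beta^{R_i}M_i\qquad\text{and}\qquad M_1+M_2\le M+2k^2.
\end{equation}

Next, we prove that
\begin{equation}\label{e:R}
R_1+R_2\le\tfrac32R+(1+3\varepsilon)k.
\end{equation}
Write $q_i(v)=q(\deg_{A_i}(v))$. Since $q(x)=1$ for $x\le k$, we have
\[R_i\le\sum_{v\in T_i}q_i(v)+\tfrac32\varepsilon k\,(3/2)^{c_i/k}.\]
By Lemma~\ref{l:small}, every $v\in A$ satisfies $\deg_A(v)\ge\delta(G)-|N(A)|\ge5k\ell$. In particular, $\deg_A(v)>k$ for every $v\in A\cup C$. We now make four observations.
\begin{itemize}
\item If $v\in C\cap X_i$, then $\deg_{A_i}(v)\ge\deg_A(v)-k$, and so $q_i(v)\le\frac32q(\deg_A(v))$.
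\item If $v\in S$, then $\deg_{A_1}(v)+\deg_{A_2}(v)\ge\deg_A(v)-k$. As $q_1(v),q_2(v)\le1$, we get
\begin{align*}
q_1(v)+q_2(v)&\le1+q_1(v)q_2(v)\\
&\le1+(2/3)^{(\deg_A(v)-3k)/(2k)}=1+\tfrac32q(\deg_A(v)).
\end{align*}
\item If $v\in S\cap A$, then $\deg_A(v)\ge k+4k\ell$, and so $q(\deg_A(v))\le(2/3)^{2\ell}\le\varepsilon$.
\item Since $c_1+c_2\le s$, we have $(3/2)^{c_1/k}+(3/2)^{c_2/k}\le1+(3/2)^{s/k}$.
\end{itemize}
Together, these give
\[
R_1+R_2\le\tfrac32\sum_{v\in C}q(\deg_A(v))+k+\tfrac32\varepsilon k+\tfrac32\varepsilon k\bigl(1+(3/2)^{s/k}\bigr),
\]
which is~\eqref{e:R}.

Note that $\frac12\beta^{(1+3\varepsilon)k/2}=2^{(1-4\varepsilon)(1+3\varepsilon)-1}\le2^{-\varepsilon}\le1-\varepsilon/2$. By \eqref{e:M}, \eqref{e:R}, and the inequality of arithmetic and geometric means,
\begin{equation}\label{e:min}
\min\{\Phi(A_1),\Phi(A_2)\}\le\beta^{(R_1+R_2)/2}\sqrt{M_1M_2}\le(1-\varepsilon/2)\,\beta^{3R/4}(M+2k^2).
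\end{equation}
If $R\le5k$, then $\beta^{3R/4}\le256$, and the right-hand side of~\eqref{e:min} is at most $(1-\varepsilon/2)W+512k^2=W$. Suppose that $R>5k$. Then $s>4k$, since otherwise $R\le4k+\frac18(3/2)^4k<5k$. Hence $M+2k^2\le\frac32M$. Since also $\beta^{R/4}\ge2$, the right-hand side of~\eqref{e:min} is at most $\beta^RM\le W$.
\end{proof}

We can now prove that $\varphi(k)\le\frac12kL+16k\ell$. Let $\cG$ be a hereditary class, and let $G\in\cG^k\sm\cG$. By Lemma~\ref{l:closure}, $G$ has a cutset of size at most $k$, and the one-vertex graph belongs to $\cG$. It suffices to find a non-empty set $A$ with $G[A]\in\cG$, $N[A]\ne V(G)$, and $|N(A)|\le\frac12kL+16k\ell$, for then $(A,V(G)\sm N[A],N(A))$ is the required cut-partition.

If $\delta(G)\le\frac12kL+16k\ell$, then we let $A$ consist of a vertex of minimum degree; this vertex has a non-neighbor because $G$ is not complete. Otherwise, since $\Phi(V(G))=0$, we can apply Lemma~\ref{l:step} to the set $V(G)$. We obtain a non-empty set $A_0$ with $\Phi(A_0)\le W$ and $N[A_0]\ne V(G)$. Let $A$ be a minimal non-empty subset of $A_0$ with $\Phi(A)\le W$. Then $N[A]\ne V(G)$, and Lemma~\ref{l:small} gives the bound on $|N(A)|$. By Lemma~\ref{l:step} and minimality, $G[A\cup C(A)]$ has no cutset of size at most $k$. By Lemma~\ref{l:closure}, this graph belongs to $\cG$, and hence so does $G[A]$.

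\subsection*{Proof of the lower bound}

The construction behind the bound $\varphi(k)>\frac14k\log_2k$ in~\cite{PTT} links cliques according to a complete binary tree. We use a variant of it, and we gain the second term by taking an unbalanced tree, in which few leaves are close to any one node. Set
\[h=\lfloor k/2\rfloor\qquad\text{and}\qquad t=\lfloor L+\ell/2\rfloor-4.\]
In a rooted tree, a node counts as one of its own descendants. We say that a leaf is \emph{near} a node $w$ if it is a descendant of $w$ at distance less than $t$ from $w$.

\begin{lemma}\label{l:tree}
There is a finite rooted tree in which every non-leaf node has exactly two children, every leaf has depth at least $t$, and at most $k/2$ leaves are near any one node.
\end{lemma}

\begin{proof}
The nodes are words over the alphabet $\{1,2\}$, and the root is the empty word. A node $w$ has children $w1$ and $w2$ if the sum of its letters is less than $2t$, and it is a leaf otherwise. Every leaf has sum $2t$ or $2t+1$, and hence length at least $t$.

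Fix a node $w$ and an integer $j\ge0$. If $wu$ is a leaf and $u$ has length $j$, then the number of letters $2$ in $u$ takes one of two values. So there are at most $2\binom{j}{\lfloor j/2\rfloor}\le2^{j+1}/\sqrt{j+1}$ such leaves. The number of leaves near $w$ is therefore at most
\[
\sum_{i=1}^t\frac{2^i}{\sqrt i}\ \le\ \frac{2^{t+2}}{\sqrt t}\ \le\ \frac{k\sqrt L}{4\sqrt t}\ \le\ \frac k2.
\]
Here we used that consecutive terms of the sum have ratio at least $\sqrt2$, and that $t\ge L/4$.
\end{proof}

Fix a tree as in Lemma~\ref{l:tree}. We start with pairwise disjoint, sufficiently large cliques $K_z$, one for each leaf $z$. For a node $w$, let $V_w$ be the union of the cliques $K_z$ over all leaves $z$ that descend from $w$. For each non-root node $w$, with sibling $w'$, we do the following:
\begin{itemize}
\item we choose a set $Y_w\subseteq V_{w'}$ of $h$ vertices;
\item for each $y\in Y_w$ and each leaf $z$ near $w$, we choose a vertex of $K_z$ and join it to $y$.
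\end{itemize}
Since the cliques are large, we can do this so that no vertex is chosen twice during the whole construction, and so that each $K_z$ keeps at least $ht$ unchosen vertices. Let $G$ be the resulting graph, and let $\cG$ be the class of complete graphs. Clearly, $G\notin\cG$.

We show that $G[V_u]\in\cG^k$ for every node $u$, by induction from the leaves. If $u$ is a leaf, then $G[V_u]$ is complete. Suppose that $u$ has children $w$ and $w'$. The edges between $V_w$ and $V_{w'}$ are exactly those added for $w$ and for $w'$. Hence $G[V_u]$ is obtained by gluing $G[V_w\cup Y_w]$ and $G[V_{w'}\cup Y_{w'}]$ along the set $Y_w\cup Y_{w'}$, which has size $2h\le k$. In $G[V_w\cup Y_w]$, each vertex of $Y_w$ has degree at most $(h-1)+k/2\le k$. By the induction hypothesis and Lemma~\ref{l:closure}, this graph belongs to $\cG^k$, and the same holds for $G[V_{w'}\cup Y_{w'}]$. Thus $G[V_u]\in\cG^k$. Taking $u$ to be the root, we get $G\in\cG^k$.

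Finally, let $(A,B,C)$ be a cut-partition of $G$ in which $A$ is a clique, and let $z$ be a leaf with $A\cap K_z\ne\emptyset$. We claim that $|N(A)|\ge ht$. If $A\not\subseteq K_z$, then no unchosen vertex of $K_z$ lies in $A$, and so all of these vertices lie in $N(A)$. Suppose that $A\subseteq K_z$. The leaf $z$ is near exactly $t$ non-root nodes, and so there is a matching of size $ht$ between $K_z$ and $V(G)\sm K_z$. Every edge $xy$ of this matching, with $x\in K_z$, has an end in $N(A)$, namely $y$ if $x\in A$, and $x$ otherwise. This proves the claim. Since $N(A)\subseteq C$, we conclude that
\[
\varphi(k)\ \ge\ ht\ \ge\ \frac{k-1}{2}\Bigl(L+\frac\ell2-5\Bigr)\ \ge\ \tfrac12kL+\tfrac14k\ell-3k.
\]
This completes the proof of Theorem~\ref{th:phi}.

\end{document}
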